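# Transport sweeps in polylogarithmic parallel time for DG discretizations of $S_N$ transport on curved meshes with cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Source iteration for the $S_N$ transport equations inverts an upwind discontinuous Galerkin (DG) matrix once per direction. On a mesh of $N$ cells in $d$ dimensions, the usual forward solve needs at least order $N^{1/d}$ sequential steps, and on meshes with cycles it is not available. This paper proves that neither obstacle is intrinsic. We treat quasi-uniform curved meshes in two and three dimensions, any fixed polynomial degree, and opacities of arbitrary size and contrast, including voids. We construct an approximate inverse with relative residual $\varepsilon$ that is applied in $\mathcal O(\log^2N)$ parallel steps and $\mathcal O(N\log^d(N/\varepsilon))$ operations. The setup also takes polylogarithmic parallel time. Its work is nearly linear in two dimensions. In three dimensions it is nearly linear for elements of total degree $p\ge1$ under a transversality condition on the mesh, and is $N^{4/3}$ up to logarithms otherwise. The proof combines an exact recurrence, valid in the presence of cycles, with decay estimates for the discrete Green's function. Under the transversality condition these estimates reduce the classical crosswind width $h^{1/2}$ to $h^{1-1/(2p+2)}$.

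## 1. Introduction

### 1.1. Background

Most deterministic solvers for the $S_N$ equations are built on source iteration [1]. Each iteration inverts the streaming-plus-collision operator for every direction, and diffusion synthetic acceleration (DSA) reduces the number of iterations. Haut, Southworth, Maginot and Tomov [2] analyzed DSA for high-order (HO) DG discretizations in the optically thick limit. Quantitative rates have since been proved for thick polytopic cells [3] and for heterogeneous slabs [4].

The inversion itself is normally done by a *sweep*, a forward solve that visits the cells in upwind order. Sweeps have two defects.

The first is that they are sequential. A sweep contains a chain of dependent cells that crosses the domain. Optimal schedules [5, 6] overlap the sweeps for different directions, but cannot shorten this chain.

The second is that an upwind order need not exist. Curved faces produce cycles of cells, each upwind of the next. The usual remedy is to lag some couplings and iterate [7]. It is shown in [2] that three lagged sweeps suffice when the mean free path tends to zero on a fixed mesh. That result does not cover mesh refinement or thin regions.

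Algebraic multigrid based on approximate ideal restriction (AIR) [8, 9, 10] was developed to remove both defects, and it performs well in experiments. To our knowledge, no theorem bounds both its convergence factor and its complexity for these matrices under refinement. This leaves a basic question: **can the HO upwind DG matrix on an unstructured mesh with cycles be inverted with nearly linear work in polylogarithmic parallel time?**

Section 2 introduces the discretization and the assumptions. Section 3 states the results and compares them with earlier work. The proofs are in Section 4, and Section 5 lists what remains open.

### 1.2. Outline of contributions

We count exact arithmetic operations. *Work* is their number, and *depth* is the length of the longest chain of dependent operations. Theorem 3.2 gives the last two rows of the following table, in which logarithmic factors in the work are omitted.

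| Method | Allows cycles | Work per solve | Depth per solve | Setup work |
|---|---|---|---|---|
| Sweep | no | $N$ | $\gtrsim N^{1/d}$ | $N$ |
| Nested dissection, 2D | yes | $N$ | polylog | $N^{3/2}$ |
| Nested dissection, 3D | yes | $N^{4/3}$ | polylog | $N^2$ |
| This paper, 2D | yes | $N$ | $\log^2N$ | $N$ |
| This paper, 3D | yes | $N$ | $\log^2N$ | $N$ under (B), otherwise $N^{4/3}$ |

Here (B) is the condition in Section 2.1, with $p\ge1$. The answer to the question is therefore yes in two dimensions, and yes in three dimensions under (B). For other three-dimensional meshes it is yes after a setup of superlinear work.

The method cuts the mesh by planes normal to the direction of flight. The data on the cuts obey an exact one-way recurrence, even when the matrix has no triangular structure, and we solve it by a parallel prefix computation. The transfer matrices between distant cuts are dense, but Theorem 3.1 shows that they are nearly banded. Over a distance of $s$ cells, a signal spreads sideways by about $s^{1/2}$ cells. In three dimensions this leaves about $s$ entries per row, which is exactly offset by keeping only every $s$th cut. Under (B) the spread is at most about $s^{1/4}$, which also makes the products of transfer matrices affordable.

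Theorem 3.3 shows that the new solver can replace the sweep inside any convergent preconditioned source iteration, including DSA.

## 2. HO DG discretization of $S_N$ transport and the need for an alternative to sweeps

### 2.1. DG discretization

Consider the equations

$$\Omega_j\cdot\nabla\psi_j+\sigma_t\psi_j=\sigma_s\varphi+q_j,\qquad \varphi=\sum_{j=1}^{N_\Omega}\omega_j\psi_j, \tag{2.1}$$

on a domain $\mathcal D\subset\mathbb R^d$, $d\in\{2,3\}$. Here $\omega_j>0$, $\sum_j\omega_j=1$ and $0\le\sigma_s\le\sigma_t$. Inflow data contribute only to the discrete right-hand side. We take the $\Omega_j$ to be unit vectors in $\mathbb R^d$; in $x$–$y$ geometry this only rescales the coefficients of each equation. Until Theorem 3.3 we fix one direction $\Omega$ and write $\sigma=\sigma_t$.

**The unit of length is the mesh size $h$.** Thus $\mathcal D=n\mathcal D_0$, where $\mathcal D_0$ is a fixed Lipschitz domain of diameter one and $n=\operatorname{diam}(\mathcal D)/h$. The domain is partitioned into $N$ Lipschitz cells $K$. Each cell carries a space $V_K$ and a chosen point $x_K\in K$. Let $V=\bigoplus_KV_K$, and let $\Pi$ be the $L^2$ projection onto $V$. We write $\|\cdot\|_K$ and $\|\cdot\|$ for the $L^2$ norms on $K$ and $\mathcal D$, and use an orthonormal basis in each cell.

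We assume that there is a constant $C_0$ such that, for all $K$ and all $v\in V_K$:

- **(A1)** $\operatorname{diam}K\le1$, $|K|\ge1/C_0$, $|\partial K|\le C_0$, $\dim V_K\le C_0$, and $\|v\|_{W^{1,\infty}(K)}\le C_0\|v\|_K$.
- **(A2)** $\|(I-\Pi)\,\Omega\cdot\nabla v\|_K\le C_0n^{-1}\|v\|_K$.
- **(A3)** $\sigma\ge0$ and $\sup_K\sigma\le C_0\inf_K\sigma$.

Condition (A1) expresses quasi-uniformity and gives $N\simeq n^d$. Condition (A3) allows voids and arbitrary jumps between cells.

Condition (A2) holds with zero right-hand side for polynomials in physical coordinates, on cells of any curvature. It also holds for mapped $\mathbb P_p$ or $\mathbb Q_p$ elements whose Jacobian varies by a relative amount $\mathcal O(1/n)$ in each cell. Indeed, freezing the Jacobian in $\Omega\cdot\nabla v$ gives an element of $V_K$. Uniform refinements of a fixed HO curved mesh have this property.

The sharper results use a further condition **(B)**, which has two parts. Call two cells *linked* if the projection of their common boundary along $\Omega$ has $(d-1)$-dimensional measure at least $1/C_0$. Let $\mathbb P_p$ denote the polynomials of total degree at most $p$ in physical coordinates.

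- **(B1)** For each $K$ there is a linear bijection $v\mapsto v^\flat$ from $V_K$ onto $\mathbb P_p$ with $\|v-v^\flat\|_{W^{1,\infty}(K)}\le C_0n^{-1}\|v\|_K$.
- **(B2)** Any two cells with $|x_K-x_{K'}|\le3$ are joined by a chain of at most $C_0$ cells in which consecutive cells are linked.

Condition (B1) covers physical $\mathbb P_p$ bases, and mapped simplices with the Jacobian bound above. Condition (B2) holds on shape-regular simplicial meshes whose faces stay uniformly transversal to $\Omega$. It also tolerates isolated tangential or re-entrant faces, since the chain can go around them. It fails when the mesh contains a large sheet of faces nearly tangent to $\Omega$.

Constants $C,c>0$ depend only on $C_0$, $p$ and $\mathcal D_0$. We assume throughout that $n$ exceeds such a constant.

Let $\nu$ be the outward normal and $\partial_-K=\{x\in\partial K:\Omega\cdot\nu<0\}$. The upwind form is

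$$a(u,v)=\sum_K\Big(\int_K(\Omega\cdot\nabla u+\sigma u)\,v\,dx+\int_{\partial_-K}|\Omega\cdot\nu|\,(u-u^{\rm ext})\,v\,dS\Big), \tag{2.2}$$

where $u^{\rm ext}$ is the trace from outside $K$, taken to be zero on $\partial\mathcal D$. A curved face may be partly inflow and partly outflow.

Define $T:V\to V$ by $(Tu,v)=a(u,v)$, and let $G=T^{-1}$. Invertibility is part of Theorem 3.1. Write $T=T_0+T_1$, where $T_0$ is the block diagonal with respect to the cells. By (A1), $\|T_1\|\le C$, and $T_1$ couples only cells with $|x_K-x_{K'}|\le2$. For a set $\mathcal P$ of cells, $T_{\mathcal P}$ denotes the corresponding principal submatrix.

### 2.2. Useful identities

Let $\mathcal F$ be the union of the cell boundaries, and let $[u]$ be the jump, with $[u]=u$ on $\partial\mathcal D$. For $\Phi\in C^1(\mathbb R^d)$ and $w=e^{-\Phi}$, integration by parts gives

$$a(u,w^2u)=\int_{\mathcal D}(\Omega\cdot\nabla\Phi+\sigma)\,w^2u^2\,dx+\frac12\int_{\mathcal F}|\Omega\cdot\nu|\,w^2[u]^2\,dS. \tag{2.3}$$

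Next, let $\chi$ be the restriction to some set of cells, and let $[T,\chi]=T\chi-\chi T$. Since $T\chi Gf=\chi f+[T,\chi]Gf$, we have the geometric resolvent identity

$$\chi Gf=G\,[T,\chi]\,Gf\qquad\text{whenever }\chi f=0. \tag{2.4}$$

The commutator $[T,\chi]=[T_1,\chi]$ involves only cells next to the cut, and it does not contain $\sigma$. Neither identity needs an ordering of the cells.

### 2.3. Need for an alternative to sweeps

In a void, a source influences cells at a distance of order $n$. Any method that exchanges data only between neighboring cells therefore needs order $n$ rounds. This applies to sweeps, lagged sweeps and cell-wise block Jacobi iteration. A faster method must use long-range couplings, and the difficulty is to keep their number nearly linear in $N$.

## 3. A parallel solver for HO DG discretizations on curved meshes

### 3.1. Overview of the solver and statement of the theorems

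Choose the origin so that $t_K=\Omega\cdot x_K\in[0,n]$ for all $K$. Let $z_K\in\mathbb R^{d-1}$ be the component of $x_K$ orthogonal to $\Omega$. We write $G_{KK'}$ for the blocks of $G$.

**Theorem 3.1 (Localization).** *Assume (A1)–(A3) and let $m=2$, or assume (B) in addition and let $m=2p+2$. Then $T$ is invertible and $\|G\|\le Cn$. There are constants $\kappa_1,C_2>0$ such that, for all cells $K,K'$ and all $0\le\kappa\le\kappa_1$,*

$$\|G_{KK'}\|\le Cn\,\exp\big(C_2\kappa^m(t_K-t_{K'})-\kappa|z_K-z_{K'}|\big). \tag{3.1}$$

*With $m=2$, the same statements hold for every $T_{\mathcal P}$ and its inverse.*

Thus $G$ decays exponentially in the upwind direction. At a distance $s$ downwind, it is concentrated in a crosswind disc of radius about $s^{1/m}$. Across the whole domain this is a physical width of about $h^{1-1/m}$.

We now describe the solver. Let $J=2^q$ be the least power of two with $4J>n$. For $0\le j\le J$, let $\chi_j$ and $\Lambda_j$ be the restrictions to the cells with

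$$t_K\ge4j\qquad\text{and}\qquad 4j-2\le t_K<4j+2,$$

respectively. Then $\chi_0=I$ and $\chi_J=0$. Put

$$E_j=\chi_{j-1}-\chi_j,\qquad C_j^{\rm cut}=[T,\chi_j],\qquad S_{ji}=C_j^{\rm cut}G\Lambda_i\quad(i<j).$$

We call $S_{ji}$ a *transfer matrix*. Lemma 4.3 shows that $S_{kj}S_{ji}=S_{ki}$, and that $Gf$ is given exactly by

$$y_0=0,\qquad y_j=S_{j,j-1}y_{j-1}+C_j^{\rm cut}GE_jf,\qquad E_jGf=E_jG(y_{j-1}+\chi_{j-1}f). \tag{3.2}$$

Given $0<\varepsilon<1$, set

$$\ell=C_*\log(n/\varepsilon),\qquad r_k=C_3\big(\ell+2^{k/m}\ell^{1-1/m}\big),$$

with sufficiently large constants $C_3$ and $C_*$. Partition $\mathbb R^{d-1}$ into cubes of side $r_k$. Let $\mathcal T_k$ delete the block $(K,K')$ of a matrix unless $z_K$ and $z_{K'}$ lie in equal or touching cubes.

**Setup.**

1. For each $K'$, invert $T_{\mathcal P}$ on the patch $\mathcal P=\{K:|x_K-x_{K'}|\le r_0\}$. Set $G^{\rm loc}_{KK'}=(T_{\mathcal P}^{-1})_{KK'}$ if $K\in\mathcal P$ and $t_K-t_{K'}\le8$. Set all other blocks to zero.
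2. Set $\widetilde P^0_i=C_i^{\rm cut}G^{\rm loc}\Lambda_{i-1}$. For $k=0,\dots,q-2$, form
$$\widetilde P^{k+1}_i=\mathcal T_{k+1}\big(\widetilde P^k_{2i}\widetilde P^k_{2i-1}\big).$$

On level $k$, the index $i$ runs from $1$ to $J/2^k$.

**Solve.**

3. Set $v_0=0$ and $v_j=C_j^{\rm cut}G^{\rm loc}E_jf$ for $1\le j\le J$.
4. For $k=0,\dots,q-1$, and in parallel for all even $i$, add $\widetilde P^k_iv_{2^k(i-1)}$ to $v_{2^ki}$.
5. For $k=q-1,\dots,0$, and in parallel for all odd $i\ge3$, add $\widetilde P^k_iv_{2^k(i-1)}$ to $v_{2^ki}$.
6. Return $\widetilde Gf=\sum_{j=1}^JE_jG^{\rm loc}(v_{j-1}+\chi_{j-1}f)$.

To make the residual small uniformly in the opacity, we add one block Jacobi step on each side:

$$\widehat G=T_0^{-1}-T_0^{-1}T_1T_0^{-1}+T_0^{-1}T_1\,\widetilde G\,T_1T_0^{-1}. \tag{3.3}$$

**Theorem 3.2 (Parallel inversion).** *Assume (A1)–(A3), and take $m$ as in Theorem 3.1. Then*

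$$\|I-T\widehat G\|\le\varepsilon,\qquad\|I-\widehat GT\|\le\varepsilon.$$

*Applying $\widehat G$ takes work $\mathcal O(N\ell^d)$ and depth $\mathcal O(\log^2N)$. The setup takes depth $\mathcal O(\ell^d)$ and work*

- *$\mathcal O(N\ell^{3d})$ if $d=2$, or if $d=3$ and (B) holds with $p\ge1$;*
- *$\mathcal O(N\ell^9+N^{4/3}\ell^2)$ if $d=3$ in general.*

*The bounds do not depend on the size or contrast of $\sigma$, or on the cycles of the mesh.*

We now return to (2.1). Let $T_j$, $G_j$ and $\widehat G_j$ belong to the direction $\Omega_j$, where from here on $j$ labels directions whenever it is attached to $G$ or $\psi$. Let $\psi_j,\varphi$ be the DG solution. A preconditioned source iteration has the form

$$\varphi^{k+1}=\varphi^k+B\Big(\sum_j\omega_jG_j\Pi(\sigma_s\varphi^k+q_j)-\varphi^k\Big). \tag{3.4}$$

Plain source iteration has $B=I$, and DSA adds a diffusion solve to $B$.

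**Theorem 3.3 (Source iteration without sweeps).** *Assume (A1)–(A3) for every direction. Suppose that (3.4) contracts with factor $\rho<1$ in a norm $\|\cdot\|_*$ satisfying $\|v\|\le\|v\|_*$ and $\|Bv\|_*\le b\|v\|$. Replace each $G_j$ by $\widehat G_j$, with $\varepsilon\le c(1-\rho)/(nb)$. Then*

$$\|\varphi^k-\varphi\|_*\le\Big(\frac{1+\rho}2\Big)^k\|\varphi^0-\varphi\|_*+\frac{2b\varepsilon}{1-\rho}\sum_j\omega_j\|\psi_j\|.$$

*Apart from the application of $B$, each iteration takes work $\mathcal O(N_\Omega N\ell^d)$ and depth $\mathcal O(\log^2N+\log N_\Omega)$.*

The constant $b$ may be large in the diffusion limit, but it enters the cost only through its logarithm.

**Remark 3.4.** If only the total work matters, one can skip the products in step 2 and run (3.2) sequentially. This solves $Tu=f$ with work $\mathcal O(N\ell^{3d})$, setup included, under (A1)–(A3) alone. Mesh cycles therefore cost at most a polylogarithmic factor. The error estimate is at the end of Section 4.3.

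### 3.2. Connection to previous work

#### 3.2.1. Crosswind localization

Weighted energy estimates giving a crosswind width $h^{1/2}\log(1/h)$ go back to Johnson, Nävert and Pitkäranta [11]. For DG methods, see Guzmán [12]. Lemma 4.1 and the case $m=2$ of Theorem 3.1 adapt that method to curved cells and rough opacities.

Narrower layers are known for difference schemes on uniform grids [13], and for streamline diffusion with added crosswind diffusion [14]. We are not aware of an earlier bound with $m=2p+2$ for the unmodified upwind DG method on unstructured meshes.

#### 3.2.2. Parallel and multilevel solvers

Steps 4 and 5 are the prefix scheme of Brent and Kung [15]. They can also be read as a reduction-based V-cycle, in the spirit of AIR [8, 9], with the cuts as coarse points. Our theorem concerns this particular cycle and is not a convergence proof for existing AIR codes.

Repeated squaring with truncation was used for evolution equations in [16, 17]. For advection on uniform grids, De Sterck et al. [18] observed that effective coarse operators have their nonzeros near the characteristics. Theorem 3.2 gives guaranteed accuracy and complexity for a construction of this kind on unstructured meshes with cycles.

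Parallel nested dissection [19] has polylogarithmic depth, with the larger work shown in Section 1.2. For $p=0$, the matrix $T$ is a diagonally dominant M-matrix up to scaling, and the almost-linear-time algorithms of Cohen et al. [20] apply. They rely on a sign pattern that HO DG matrices lack.

## 4. Proofs of main results

### 4.1. Weighted estimates

Let $\Phi\in C^1(\mathbb R^d)$ and $w=e^{-\Phi}$. Let $B_K\supset K$ be the closed unit ball centered at $x_K$, and put

$$w_K=w(x_K),\qquad\kappa_K=\sup_{B_K}|\nabla\Phi|,\qquad\mu_K=\inf_{B_K}\Omega\cdot\nabla\Phi.$$

We always have $\kappa_K\le1$, so that $w\simeq w_K$ on $B_K$. For $u\in V$, define

$$f=Tu,\qquad U_K=\|wu\|_K,\qquad\Sigma=\|\sigma^{1/2}wu\|,\qquad\mathcal J^2=\int_{\mathcal F}|\Omega\cdot\nu|\,w^2[u]^2\,dS,$$

$$R=(I-\Pi)(w^2u),\qquad\rho_K=w_K^{-1}\|R\|_{L^\infty(K)}.$$

By (A1), $\Pi$ is bounded on $L^\infty(K)$. Since $\Pi u=u$, it follows that

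$$\rho_K\le Cw_K^{-1}\inf_{v\in V_K}\|(w^2-w_K^2)u-v\|_{L^\infty(K)}\le C\kappa_KU_K. \tag{4.1}$$

Testing with $\Pi(w^2u)$ gives $(f,w^2u)=a(u,w^2u)-a(u,R)$. We estimate the three parts of $a(u,R)$ on each cell.

- As $R\perp V_K$, conditions (A2) and (4.1) give $|(\Omega\cdot\nabla u,R)_K|\le C\kappa_Kn^{-1}U_K^2$.
- By (A3) and (4.1), $|(\sigma u,R)_K|\le C\kappa_K\|\sigma^{1/2}wu\|_K^2$.
- The face term is at most $C\rho_K\big(\int_{\partial K}|\Omega\cdot\nu|w^2[u]^2\big)^{1/2}$.

Combining these with (2.3) yields

$$\sum_K\mu_KU_K^2+\Sigma^2+\tfrac12\mathcal J^2\le(f,w^2u)+\frac Cn\sum_K\kappa_KU_K^2+C\big(\max_K\kappa_K\big)\Sigma^2+C\mathcal J\Big(\sum_K\rho_K^2\Big)^{1/2}. \tag{4.2}$$

**Lemma 4.1.** *There is a constant $C_1\ge1$ with the following property. If $\mu_K>0$ and $\mu_K\ge C_1\kappa_K(\kappa_K+n^{-1})$ for all $K$, then*

$$\|\mu^{1/2}wu\|\le2\|\mu^{-1/2}wTu\|\qquad(u\in V),$$

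*where $\mu=\mu_K$ on $K$. The same holds for every $T_{\mathcal P}$.*

*Proof.* Since $\mu_K\le\kappa_K$, the hypothesis gives $\kappa_K\le1/C_1$. By (4.1), the last term of (4.2) is at most $\frac12\mathcal J^2+C\sum_K\kappa_K^2U_K^2$. For large $C_1$ we obtain

$$\tfrac12\sum_K\mu_KU_K^2\le(Tu,w^2u).$$

The Cauchy–Schwarz inequality proves the claim. If $u$ is supported in $\mathcal P$, then $(Tu,w^2u)=(T_{\mathcal P}u,w^2u)$, which gives the last statement. ∎

The next lemma improves (4.1). Under (B), small upwind jumps force neighboring cells to carry nearly the same polynomial. The solution then behaves like a function with $p+1$ derivatives.

**Lemma 4.2.** *Assume (B). There is a constant $C_1\ge1$ with the following property. Let $\Phi(x)=\xi\cdot x$, $\kappa=|\xi|$ and $\lambda=\Omega\cdot\xi$. If $\lambda\ge1/n$ and $\lambda\ge C_1(\kappa^{2p+2}+\kappa/n)$, then*

$$\|wu\|\le3\lambda^{-1}\|wTu\|\qquad(u\in V).$$

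*Proof.* Since $\lambda\le\kappa$, we have $1/n\le\kappa\le C_1^{-1/(2p+1)}$. Put $U=\|wu\|$ and

$$\Delta^2=\|wf\|^2+\Sigma^2+\mathcal J^2+n^{-2}U^2,$$

$$\delta_K=\|f\|_K+\|\sigma^{1/2}u\|_K+\Big(\int_{\partial K}|\Omega\cdot\nu|[u]^2\Big)^{1/2}+n^{-1}\|u\|_K.$$

We use the Remez inequality [21] in the following form. On a ball of bounded radius, the supremum of a polynomial of fixed degree is at most a constant times its $L^2$ norm on any subset whose measure is bounded below.

*Step 1: the streamline derivative.* We claim that $\|\Omega\cdot\nabla u\|_K\le C\delta_K$.

If $\sup_K\sigma>1$, then (A1) and (A3) give $\|\Omega\cdot\nabla u\|_K\le C\|u\|_K\le C\|\sigma^{1/2}u\|_K$. Otherwise $\|\sigma u\|_K\le\|\sigma^{1/2}u\|_K$. Testing $Tu=f$ with $\Pi(\Omega\cdot\nabla u)$ on $K$ then gives $\|\Pi(\Omega\cdot\nabla u)\|_K\le C\delta_K$, and (A2) bounds the rest.

*Step 2: neighboring polynomials.* Let $u_K^\flat$ be the polynomial assigned to $u|_K$ by (B1). Let $K,K'$ be linked through $F=\partial K\cap\partial K'$, and put $Q=u_K^\flat-u_{K'}^\flat$. Step 1, (B1) and the Remez inequality give

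$$\|\Omega\cdot\nabla Q\|_{L^\infty(B_K)}+\Big(\int_F|\Omega\cdot\nu|Q^2\Big)^{1/2}\le C(\delta_K+\delta_{K'}).$$

In the coordinates $(t,z)$, let $Q_0(z)=Q(t_K,z)$. Then $|Q-Q_0|\le C(\delta_K+\delta_{K'})$ on $B_K$. By the area formula, $\int_F|\Omega\cdot\nu|Q_0^2$ is at least the integral of $Q_0^2$ over the projection of $F$. That projection has measure at least $1/C_0$. The Remez inequality in $\mathbb R^{d-1}$ now gives

$$\|Q\|_{L^\infty(B_K)}\le C(\delta_K+\delta_{K'}).$$

Let $\bar\delta_K$ be the sum of $\delta_{K''}$ over all cells with $|x_{K''}-x_K|\le2C_0$. Summing along the chains in (B2), and using the equivalence of norms on $\mathbb P_p$, we obtain

$$\|u_K^\flat-u_{K'}^\flat\|_{C^{p+1}(B_K)}\le C\bar\delta_K\quad\text{if }|x_K-x_{K'}|\le3,\qquad\sum_Kw_K^2\bar\delta_K^2\le C\Delta^2. \tag{4.3}$$

*Step 3: a smooth approximation.* Fix a smooth $\zeta\ge0$ that equals one on the unit ball and is supported in the ball of radius two. On $\mathcal D$, define

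$$\theta_K=\frac{\zeta(\cdot-x_K)}{\sum_{K'}\zeta(\cdot-x_{K'})},\qquad g=\sum_K\theta_Ku_K^\flat,\qquad a_j=\|w\nabla^jg\|.$$

The denominator is at least one, and the overlap is bounded by (A1). On $K$ we have $g-u_K^\flat=\sum_{K'}\theta_{K'}(u_{K'}^\flat-u_K^\flat)$. By (4.3), all derivatives of this difference up to order $p+1$ are bounded by $C\bar\delta_K$. Since $\nabla^{p+1}u_K^\flat=0$, it follows that

$$a_{p+1}\le C\Delta,\qquad a_0\le C(U+\Delta),\qquad\sum_Kw_K^2\|\nabla^ju_K^\flat\|_{L^\infty(B_K)}^2\le C(a_j^2+\Delta^2)\quad(j\le p). \tag{4.4}$$

*Step 4: the projection error.* Let $Q_K\in\mathbb P_p$ be the Taylor polynomial at $x_K$ of $(w^2-w_K^2)u_K^\flat$. By the Leibniz rule, the Taylor remainder on $B_K$ is at most

$$Cw_K^2\sum_{j=0}^p\kappa^{p+1-j}\|\nabla^ju_K^\flat\|_{L^\infty(B_K)}.$$

Also $\|Q_K\|_{L^\infty(B_K)}\le C\kappa w_K^2\|u\|_K$. By (B1), replacing $Q_K$ by an element of $V_K$, and $u_K^\flat$ by $u$, costs at most $C\kappa n^{-1}w_K^2\|u\|_K$. The first inequality in (4.1), together with (4.4), gives

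$$\Big(\sum_K\rho_K^2\Big)^{1/2}\le C\sum_{j=0}^p\kappa^{p+1-j}a_j+C\kappa\Delta.$$

Apply Lemma 6.1 of the Appendix and use (4.4) again. For every $\gamma>0$,

$$\Big(\sum_K\rho_K^2\Big)^{1/2}\le(C\gamma+C_\gamma\kappa)\Delta+C_\gamma\kappa^{p+1}U.$$

*Step 5: absorption.* Choose $\gamma$ small, and then $C_1$ large so that $\kappa$ is small. Since $\mathcal J\le\Delta$, the last term of (4.2) is at most $\frac14\Delta^2+C\kappa^{2p+2}U^2$. The terms in $\Sigma$ and $\mathcal J$ are absorbed on the left. Using $n^{-2}\le\kappa/n$, we are left with

$$\lambda U^2\le\|wf\|U+\tfrac14\|wf\|^2+C(\kappa^{2p+2}+\kappa/n)U^2.$$

For large $C_1$ the last term is at most $\frac12\lambda U^2$. As $\lambda\le1$, the resulting quadratic inequality gives $\lambda U\le3\|wf\|$. ∎

*Proof of Theorem 3.1.* Let $C_1$ be the constant of the relevant lemma, and put $C_2=2^{m+2}C_1$. For a unit vector $e\perp\Omega$, set

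$$\lambda=n^{-1}+C_2\kappa^m,\qquad\xi=\lambda\Omega-\kappa e.$$

Then

$$C_1\big(|\xi|^m+|\xi|/n\big)\le C_12^m\kappa^m+C_12^m\lambda^m+C_1\lambda/n+C_1\kappa/n.$$

Each term on the right is at most $\lambda/4$, provided that $\kappa\le\kappa_1$ with $\kappa_1$ small and that $n$ is large. Lemma 4.1 or Lemma 4.2 therefore gives

$$\|e^{-\xi\cdot x}u\|\le3n\|e^{-\xi\cdot x}Tu\|.$$

With $\kappa=0$ the weight varies by a bounded factor over $\mathcal D$. This proves invertibility and $\|G\|\le Cn$.

Taking $Tu$ supported in $K'$ gives $\|G_{KK'}\|\le Cn\,e^{\xi\cdot(x_K-x_{K'})}$. Choose $e$ along $z_K-z_{K'}$ and use $|t_K-t_{K'}|\le n$ to obtain (3.1). For $m=2$ the same argument applies to $T_{\mathcal P}$. ∎

### 4.2. The exact recurrence

**Lemma 4.3.** *The formulas (3.2) hold. For $i<j<k$ we have $S_{kj}S_{ji}=S_{ki}$, and $\|S_{ji}\|\le C$ for all $i<j$.*

*Proof.* Neighboring cells satisfy $|t_K-t_{K'}|\le2$. Hence $C_j^{\rm cut}=\Lambda_jC_j^{\rm cut}\Lambda_j$ and $\|C_j^{\rm cut}\|\le C$. For $i<j$ we also have $\chi_j\Lambda_i=0$ and $C_j^{\rm cut}\chi_i=C_j^{\rm cut}$.

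Define $y_j=C_j^{\rm cut}G(I-\chi_j)f$. Then $y_0=0$, and (2.4) gives

$$\chi_jG(I-\chi_j)f=Gy_j. \tag{4.5}$$

Insert $I-\chi_j=(I-\chi_{j-1})+E_j$ in the definition of $y_j$, and use $C_j^{\rm cut}=C_j^{\rm cut}\chi_{j-1}$ together with (4.5). This gives the recurrence in (3.2). The formula for $E_jGf$ follows from $E_j=E_j\chi_{j-1}$ and (4.5). By (2.4) again,

$$S_{ki}=C_k^{\rm cut}\chi_jG\Lambda_i=C_k^{\rm cut}GC_j^{\rm cut}G\Lambda_i=S_{kj}S_{ji}.$$

For the norm bound, apply Lemma 4.1 with $\Phi(x)=\phi(\Omega\cdot x)$, where

$$\phi'(t)=\kappa_2\big(e^{-|t-4i|}+e^{-|t-4j|}\big).$$

Here $\kappa_K\le2\kappa_2$ and $\mu_K\ge e^{-2}\kappa_K$, so the hypothesis holds for a small constant $\kappa_2$. The total variation of $\phi$ is $4\kappa_2$, and $\mu_K\ge e^{-3}\kappa_2$ on the cells of $\Lambda_i$ and $\Lambda_j$. The lemma gives $\|\Lambda_jG\Lambda_i\|\le C$. ∎

### 4.3. Accuracy and cost of the solver

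*Proof of Theorem 3.2.* We call a quantity *negligible* if it is at most $n^Ce^{-\ell}$, with $C$ independent of $\ell$. There are $\mathcal O(n^d)$ cells, so a matrix with negligible blocks has negligible norm.

*Step 1: the local inverses.* We show that $G_{KK'}-G^{\rm loc}_{KK'}$ is negligible whenever $t_K-t_{K'}\le8$.

Use (3.1) with $m=2$, once with $\kappa=0$ and once with $\kappa=\kappa_1$. Put $\alpha=C_2\kappa_1^2$ and $c_1=\min(\alpha,\kappa_1)$. The blocks of $G$, and of every $T_{\mathcal P}^{-1}$, are bounded by

$$Cn\min\Big\{1,\ \exp\big(2\alpha(t_K-t_{K'})_+-c_1|x_K-x_{K'}|\big)\Big\}. \tag{4.6}$$

Let $\mathcal P$ be the patch of $K'$. If $K\notin\mathcal P$, then (4.6) gives $\|G_{KK'}\|\le Cne^{-c_1r_0}$.

If $K\in\mathcal P$, apply $T$ to the column $K'$ of $T_{\mathcal P}^{-1}$, extended by zero. This gives

$$G_{KK'}-(T_{\mathcal P}^{-1})_{KK'}=-\sum_{K_1\notin\mathcal P,\ K_2\in\mathcal P}G_{KK_1}(T_1)_{K_1K_2}(T_{\mathcal P}^{-1})_{K_2K'}.$$

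In each nonzero term, $|x_{K_2}-x_{K'}|\ge r_0-2$. Let $\beta=c_1/(4\alpha)$.

- If $t_{K_2}-t_{K'}\le\beta r_0$, the last factor is at most $Cne^{-c_1r_0/2}$.
- Otherwise $t_K-t_{K_1}\le10-\beta r_0$, and the first factor is at most $Cne^{-c_1\beta r_0}$.

In both cases the other factors are at most $Cn$. Since $r_0\ge C_3\ell$, the claim follows for large $C_3$.

The matrices $C_j^{\rm cut}G\Lambda_{j-1}$, $C_j^{\rm cut}GE_j$, $E_jG\Lambda_{j-1}$ and $E_jG\chi_{j-1}$ involve only blocks of $G$ with $t_K-t_{K'}\le8$. Replacing $G$ by $G^{\rm loc}$ in them therefore causes a negligible error.

*Step 2: the transfer matrices.* Put $P_i^k=S_{2^ki,\,2^k(i-1)}$. By Lemma 4.3,

$$P_i^{k+1}=P^k_{2i}P^k_{2i-1},\qquad\|P_i^k\|\le C.$$

A block of $P_i^k$ that $\mathcal T_k$ deletes involves only blocks of $G$ with $t_K-t_{K'}\le8\cdot2^k$ and $|z_K-z_{K'}|\ge r_k-2$. Take $\kappa=\min\{\kappa_1,(2^{-k}\ell)^{1/m}\}$ in (3.1). For large $C_3$, the exponent is at most

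$$8C_2\ell-\kappa(r_k-2)\le-\ell.$$

Hence $\tau=\max_{k,i}\|P_i^k-\mathcal T_kP_i^k\|$ is negligible.

The matrix $\mathcal T_kX$ is a sum of $3^{d-1}$ shifted block diagonals of $X$, the blocks being given by the cubes. Each of these has norm at most $\|X\|$. The errors $e_k=\max_i\|\widetilde P_i^k-P_i^k\|$ therefore satisfy

$$e_{k+1}\le3^{d-1}(2C+e_k)e_k+\tau.$$

By Step 1, $e_0$ is negligible, and there are $q=\mathcal O(\log n)$ levels. For large $C_*$, induction shows that $e_k\le1$ and $e_k\le(C')^{k}(e_0+\tau)$ for a constant $C'$. Thus every $e_k$ is negligible.

*Step 3: the prefix computation.* Suppose first that steps 3–6 of the solver use the exact matrices. Define

$$g_i^0=C_i^{\rm cut}GE_if,\qquad g_i^{k+1}=g^k_{2i}+P^k_{2i}g^k_{2i-1}.$$

Induction on $k$, starting from (3.2), gives

$$y_{2^ki}=P_i^ky_{2^k(i-1)}+g_i^k. \tag{4.7}$$

After step 4 of the solver, $v_{2^ki}=g_i^k$ for odd $i$. For $i=1$ this already equals $y_{2^k}$. By (4.7) and downward induction on $k$, step 5 produces $v_j=y_j$ for all $j$. Step 6 then returns $Gf$.

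Each of the $2q$ stages in steps 4 and 5 acts on $(v_j)_j$ as the identity plus a matrix with at most one block $P_i^k$ in each block row and column. Its norm is at most $C$, and its perturbation is negligible. The maps in steps 3 and 6 have norm at most $n^C$ and negligible perturbations. Since $C^{2q}$ is bounded by a fixed power of $n$, telescoping shows that $\|G-\widetilde G\|$ is negligible.

*Step 4: the residuals.* Formula (3.3) is an identity when $\widetilde G$ and $\widehat G$ are both replaced by $G$. Hence

$$G-\widehat G=T_0^{-1}T_1(G-\widetilde G)T_1T_0^{-1}.$$

Theorem 3.1 for single cells gives $\|T_0^{-1}\|\le Cn$. Consequently $TT_0^{-1}=I+T_1T_0^{-1}$ and $T_0^{-1}T=I+T_0^{-1}T_1$ also have norm at most $Cn$, whatever the size of $\sigma$. It follows that

$$\|I-T\widehat G\|+\|I-\widehat GT\|\le Cn^2\|G-\widetilde G\|.$$

This is at most $\varepsilon$ for large $C_*$.

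*Step 5: the cost of a solve.* The matrix $G^{\rm loc}$ has $\mathcal O(N\ell^d)$ nonzeros. Each $\Lambda_j$ contains $\mathcal O(n^{d-1})$ cells, so all the matrices $\widetilde P_i^k$ on level $k$ together have $\mathcal O(N2^{-k})$ rows. Each row has $\mathcal O(r_k^{d-1})$ nonzeros, and $r_k\le C\ell\,2^{k/m}$. Since $d-1\le m$, the number of nonzeros on all levels is at most

$$C\sum_{k<q}N2^{-k}r_k^{d-1}\le CqN\ell^{d-1}\le CN\ell^d.$$

A solve consists of $\mathcal O(\log n)$ sparse matrix–vector products, each of depth $\mathcal O(\log n)$, and it uses each stored entry a bounded number of times.

*Step 6: the cost of the setup.* A patch contains $\mathcal O(\ell^d)$ cells. Every principal submatrix formed from whole cells is invertible, so block Gauss–Jordan elimination needs no pivoting between cells. All patches together take work $\mathcal O(N\ell^{3d})$ and depth $\mathcal O(\ell^d)$.

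The products on level $k$ take depth $\mathcal O(\log n)$ and work $\mathcal O(N2^{-k}r_k^{2(d-1)})$. If $2(d-1)\le m$, their total work is $\mathcal O(N\ell^{2d-1})$. This covers $d=2$ with $m=2$, and $d=3$ with $m=2p+2\ge4$.

For $d=3$ and $m=2$, the total is at most

$$CN\sum_{k<q}2^{-k}(\ell^4+2^{2k}\ell^2)\le CN(\ell^4+n\ell^2).$$

Since $n\simeq N^{1/3}$, the proof is complete. ∎

For the sequential variant in Remark 3.4, let $\tilde y_j$ solve (3.2) with $G^{\rm loc}$ in place of $G$. With $S_{jj}=I$, Lemma 4.3 gives

$$\tilde y_j-y_j=\sum_{i=1}^jS_{ji}\Big((\widetilde P_i^0-P_i^0)\tilde y_{i-1}+C_i^{\rm cut}(G^{\rm loc}-G)E_if\Big).$$

We have $\|S_{ji}\|\le C$ and $\|y_j\|\le Cn\|f\|$. Taking the maximum over $j$ and absorbing the term in $\tilde y$ shows that the error is a negligible multiple of $\|f\|$. Step 4 of the proof then applies unchanged.

### 4.4. Source iteration

*Proof of Theorem 3.3.* Fix a direction, and drop its index. Write $T=A+M$, where $M=\Pi\sigma_t$ is the collision matrix and $A$ is the streaming matrix. Then $\|A\|\le C$, so $\|GM\|=\|I-GA\|\le Cn$.

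By (A3) and $\sigma_s\le\sigma_t$, we can write $\Pi\sigma_s=MX$ on $V$, where $X$ is block diagonal, vanishes on void cells, and satisfies $\|X\|\le C_0$. Thus $\|G\Pi\sigma_s\|\le Cn$. Moreover, $\widehat G-G=(\widehat GT-I)G$.

Let $e^k=\varphi^k-\varphi$. For each direction,

$$G_j\Pi(\sigma_s\varphi^k+q_j)=\psi_j+G_j\Pi\sigma_se^k.$$

Replacing $G_j$ by $\widehat G_j$ changes this vector by at most $\varepsilon(\|\psi_j\|+Cn\|e^k\|)$. Therefore

$$\|e^{k+1}\|_*\le(\rho+Cnb\varepsilon)\|e^k\|_*+b\varepsilon\sum_j\omega_j\|\psi_j\|.$$

For small $c$, the first factor is at most $(1+\rho)/2$. Summing the geometric series proves the estimate. The cost follows from Theorem 3.2, with all directions treated in parallel. ∎

## 5. Conclusions

The upwind DG transport matrix has an accurate approximate inverse of nearly linear size that is applied in $\mathcal O(\log^2N)$ parallel steps. This holds in two and three dimensions, on curved meshes with cycles, and uniformly from voids to the optically thick limit. The inverse can be built with nearly linear work in two dimensions, and in three dimensions under (B) with $p\ge1$.

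Several questions remain. We have not proved a nearly linear setup bound in three dimensions without (B). The analysis does not cover strongly graded meshes, or mapped elements whose distortion stays of order one under refinement. It assumes exact arithmetic and a fixed polynomial degree. The constants and logarithmic powers have not been optimized and no experiments are reported, so the problem size at which the method overtakes a sweep is not known.

## 6. Appendix

**Lemma 6.1.** *Let $w=e^{-\xi\cdot x}$ with $\kappa=|\xi|\ge1/n$. Let $g\in H^{p+1}(\mathcal D)$ and $a_j=\|w\nabla^jg\|$. For every $\gamma>0$ there is a constant $C_\gamma$, independent of $n$ and $\xi$, such that*

$$\sum_{j=0}^p\kappa^{p+1-j}a_j\le\gamma a_{p+1}+C_\gamma\kappa^{p+1}a_0.$$

*Proof.* Put $b_j=\|\nabla^j(wg)\|$ and $X=\sum_{j=0}^p\kappa^{p+1-j}b_j$. Apply the Leibniz rule to $g=w^{-1}(wg)$. It shows that the left-hand side is at most $CX$, and that $b_{p+1}\le a_{p+1}+CX$.

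The interpolation inequality for intermediate derivatives on the Lipschitz domain $\mathcal D_0$ [22, Theorem 5.2], rescaled to $\mathcal D=n\mathcal D_0$, reads

$$b_j\le C\big(s^jb_0+s^{j-p-1}b_{p+1}\big)\qquad(s\ge1/n,\ 0\le j\le p).$$

Take $s=\kappa/\eta$ with $0<\eta\le1$. Since $b_0=a_0$, we obtain

$$X\le C\eta^{-p}\kappa^{p+1}a_0+C\eta\,(a_{p+1}+CX).$$

For small $\eta$, the term in $X$ on the right is absorbed, and the claim follows. ∎

## References

1. M. L. Adams and E. W. Larsen, *Fast iterative methods for discrete-ordinates particle transport calculations*, Prog. Nucl. Energy 40 (2002).
2. T. S. Haut, B. S. Southworth, P. G. Maginot and V. Z. Tomov, *DSA preconditioning for DG discretizations of $S_N$ transport and high-order curved meshes*, arXiv:1810.11082.
3. A. Calloo, M. Evans, F. Madiot and T. Pryer, *Transport-matched penalties for diffusion synthetic acceleration of polytopic discontinuous Galerkin discretisations*, arXiv:2608.28022.
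4. M. Schlottbom, *Uniform convergence of diffusion synthetic acceleration for heterogeneous slab transport*, arXiv:2609.31346.
5. R. S. Baker and K. R. Koch, *An $S_n$ algorithm for the massively parallel CM-200 computer*, Nucl. Sci. Eng. 128 (1998).
6. M. P. Adams et al., *Provably optimal parallel transport sweeps on semi-structured grids*, J. Comput. Phys. 407 (2020).
7. T. S. Haut, P. G. Maginot, V. Z. Tomov, B. S. Southworth, T. A. Brunner and T. S. Bailey, *An efficient sweep-based solver for the $S_N$ equations on high-order meshes*, Nucl. Sci. Eng. 193 (2019).
8. T. A. Manteuffel, J. Ruge and B. S. Southworth, *Nonsymmetric algebraic multigrid based on local approximate ideal restriction ($\ell$AIR)*, SIAM J. Sci. Comput. 40 (2018).
9. T. A. Manteuffel, S. Münzenmaier, J. Ruge and B. S. Southworth, *Nonsymmetric reduction-based algebraic multigrid*, SIAM J. Sci. Comput. 41 (2019).
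10. J. Hanophy, B. S. Southworth, R. Li, T. Manteuffel and J. Morel, *Parallel approximate ideal restriction multigrid for solving the $S_N$ transport equations*, Nucl. Sci. Eng. 194 (2020).
11. C. Johnson, U. Nävert and J. Pitkäranta, *Finite element methods for linear hyperbolic problems*, Comput. Methods Appl. Mech. Engrg. 45 (1984).
12. J. Guzmán, *Local analysis of discontinuous Galerkin methods applied to singularly perturbed problems*, J. Numer. Math. 14 (2006).
13. V. Thomée, *Stability of difference schemes in the maximum-norm*, J. Differential Equations 1 (1965).
14. C. Johnson, A. H. Schatz and L. B. Wahlbin, *Crosswind smear and pointwise errors in streamline diffusion finite element methods*, Math. Comp. 49 (1987).
15. R. P. Brent and H. T. Kung, *A regular layout for parallel adders*, IEEE Trans. Comput. 31 (1982).
16. B. Engquist, S. Osher and S. Zhong, *Fast wavelet based algorithms for linear evolution equations*, SIAM J. Sci. Comput. 15 (1994).
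17. L. Demanet and L. Ying, *Wave atoms and time upscaling of wave equations*, Numer. Math. 113 (2009).
18. H. De Sterck, R. D. Falgout, S. Friedhoff, O. A. Krzysik and S. P. MacLachlan, *Optimizing multigrid reduction-in-time and Parareal coarse-grid operators for linear advection*, Numer. Linear Algebra Appl. 28 (2021).
19. V. Pan and J. Reif, *Fast and efficient parallel solution of sparse linear systems*, SIAM J. Comput. 22 (1993).
20. M. B. Cohen, J. Kelner, J. Peebles, R. Peng, A. B. Rao, A. Sidford and A. Vladu, *Almost-linear-time algorithms for Markov chains and new spectral primitives for directed graphs*, Proc. STOC (2017).
21. Yu. A. Brudnyi and M. I. Ganzburg, *On an extremal problem for polynomials in $n$ variables*, Math. USSR Izv. 7 (1973).
22. R. A. Adams and J. J. F. Fournier, *Sobolev Spaces*, 2nd ed., Academic Press, 2003.
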